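# Convergence of Network Slicing Games from a Single Inequality

Claude

*Autonomous unpublished manuscript*

*Abstract*—In the network slicing game, each tenant divides a fixed share among its users, and each base station serves its users in proportion to the weights they receive. Caballero, Banchs, de Veciana and Costa-Pérez showed that sequential best responses converge to a Nash equilibrium when the tenants have $\alpha$-fair utilities with possibly different parameters in $[1,2]$. We give a short, self-contained proof of their theorem. It rests on one inequality: if the loads that a tenant faces change by a factor of at most $L$, then the largest factor by which one of its bids rises, times the largest factor by which one falls, is at most $L$. This inequality takes a few lines to prove. It shows that best responses are unique, that they stay away from zero, and that they form a contraction. The proof also gives an explicit geometric rate and applies to any order of updates.

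## I. INTRODUCTION

*Network slicing* lets several tenants run their own logical networks on one mobile infrastructure. A simple way to divide the radio resources is to give each tenant a budget, let it spread this budget over its users, and split every base station in proportion to the resulting weights. A tenant's best choice then depends on the choices of the others. It is therefore important to know whether the system settles when tenants keep reacting to one another.

The main theorem of Caballero, Banchs, de Veciana and Costa-Pérez [1, Theorem 3] says that it does, provided that each tenant's fairness criterion lies between proportional fairness and potential delay fairness. The obstacle is that tenants anticipate their own effect on the loads, so their best responses are defined only implicitly. This paper shows that one comparison between two best responses suffices to prove the theorem.

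*Related work:* The proof in [1] tracks the largest relative change of a weight from one round to the next. A nested case analysis, with two chains of estimates on the implicit best response formula, shows that this quantity decreases. A Lyapunov argument based on continuity and compactness then completes the proof. The theorem also appears in the journal version [2]. We take three things from [1]: the best response equations, which we rederive in a more convenient form; the use of relative changes; and the idea of seeking a contradiction at the two extreme ones.

The closest later work is by Ghosh [3], who studies best response dynamics in continuous time. By fixing the multipliers of the budget constraints, he shows that the best response map is a contraction in some budget-constrained games. For the present game with parameters in $[1,2]$, he obtains a unique equilibrium and exponential convergence of the continuous dynamics. He also finds attracting periodic orbits for every common parameter outside this range [3, Theorem 7.5]. We thus claim neither the uniqueness of the equilibrium nor the contraction viewpoint as new. Our step-by-step comparison, in Table I, is with [1]. For [2] and [3] we rely on their stated results and methods, and have not examined the full proofs.

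For a variant of the game with service guarantees, [4] shows that best responses need not converge, and gives conditions under which a different update rule converges geometrically.

Our tools are classical. The two ways in which we measure relative changes are the metrics of Thompson and Hilbert (see [5]). The two properties of the utilities that we use resemble Yates's monotonicity and scalability conditions for power control [6]. The passage from a maximum-norm contraction to arbitrary update orders is standard [7].

| Step | In [1] | *This work* |
|---|---|---|
| Unique best response | separate monotonicity argument | Lemma 2 with equal loads |
| Weights bounded below | shown for equilibria of perturbed games | Lemma 2 with one reference load |
| Progress in each round | case analysis over windows of updates | Lemma 2 and the AM–GM inequality |
| Passage to the limit | implicit function theorem, Lyapunov function, compactness | Banach's theorem |

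TABLE I: Ingredients of the two analyses.

*Key contributions:* After describing the model (Section II), we write the best response as one scalar equation per base station (Section III-A). We then obtain the convergence theorem (Section III-B) from two observations: ($i$) a product inequality between any two best responses, proved by one estimate and its mirror image; and ($ii$) the fact that a slice has the same best response along a whole ray of loads, which turns this inequality into a lower bound on the weights. Complete proofs are in the Appendix. They assume no result from [1]–[4], not even the existence of an equilibrium, and they never differentiate a best response.

## II. SYSTEM MODEL

We use the model of [1]. There are finite sets $\mathcal B$ of base stations, $\mathcal O$ of slices and $\mathcal U$ of users. Each user $u$ belongs to one slice, is attached to one base station $b(u)$, and has peak rate $c_u>0$. We write $\mathcal U^o$ for the users of slice $o$, $\mathcal U^o_b$ for those among them at base station $b$, and $\mathcal B^o$ for the base stations at which $o$ has users.

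### A. Resource allocation model

Slice $o$ owns a share $s_o>0$, where $\sum_o s_o=1$. It chooses nonnegative weights $\mathbf w^o=(w_u:u\in\mathcal U^o)$ that sum to $s_o$. For $b\in\mathcal B^o$, let

$$d^o_b=\sum_{u\in\mathcal U^o_b}w_u,\qquad a^o_b=\sum_{o'\ne o:\ b\in\mathcal B^{o'}}d^{o'}_b,\qquad l_b=a^o_b+d^o_b .$$

We call $d^o_b$ the *bid* of slice $o$ at $b$, $a^o_b$ the *opposing load*, and $l_b$ the total load. User $u$ receives the rate $r_u=c_uw_u/l_{b(u)}$, taken to be zero if $w_u=0$.

**Assumption 1.** *(Competition, as in [1]) Every base station serves users of two or more slices.*

### B. Network slice utility

Slice $o$ has the $\alpha_o$-fair utility [8]

$$U^o(\mathbf w)=\sum_{u\in\mathcal U^o}\phi_uf_o(r_u),\qquad f_o(r)=\begin{cases}r^{1-\alpha_o}/(1-\alpha_o),&\alpha_o\neq1,\\ \log r,&\alpha_o=1,\end{cases}$$

where $\phi_u>0$ is the priority of user $u$. Users of zero priority play no role, as explained at the end of the Appendix. Throughout, $\alpha_o\in[1,2]$ and $f_o(0)=-\infty$.

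## III. STRATEGIC BEHAVIOR AND NASH EQUILIBRIUM

A *best response* of slice $o$ maximizes $U^o$ over $\mathbf w^o$ with the other weights held fixed. At a *Nash equilibrium*, every slice plays a best response. All weights at an equilibrium are positive, because a slice has finite utility exactly when all of its weights are positive.

### A. Characterization of the Best Response

Define the positive constants

$$\beta_u=\left(\phi_uc_u^{1-\alpha_o}\right)^{1/\alpha_o}\ \ (u\in\mathcal U^o),\qquad \beta^o_b=\sum_{u\in\mathcal U^o_b}\beta_u,\qquad k^o_b=s_o\frac{(\beta^o_b)^{\alpha_o}}{\sum_{b'\in\mathcal B^o}(\beta^o_{b'})^{\alpha_o}},$$

and the function

$$h_o(x)=x^{\alpha_o-1}(1+x)^{2-\alpha_o},\qquad x>0 .$$

**Lemma 1.** *Against positive opposing loads $\mathbf a=(a_b:b\in\mathcal B^o)$, slice $o$ has a best response. Every best response has the form $w_u=(\beta_u/\beta^o_b)\,d_b$ for $u\in\mathcal U^o_b$, where the bids $\mathbf d$ are positive and satisfy, for some $\nu>0$,*

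$$d_b\,h_o(d_b/a_b)=\nu k^o_b\quad\forall b\in\mathcal B^o,\qquad\sum_{b\in\mathcal B^o}d_b=s_o. \tag{1}$$

For $\alpha_o\in[1,2]$, the value $h_o(x)$ is a weighted geometric mean of $x$ and $1+x$. Therefore

$$h_o\text{ is strictly increasing},\qquad h_o(x/Q)\ge h_o(x)/Q\quad\text{for all }Q\ge1. \tag{2}$$

We use nothing else about $h_o$. The first property fails for $\alpha_o<1$ and the second fails for $\alpha_o>2$, which explains the range in the theorem below.

### B. Convergence of Best Response Dynamics

Start from arbitrary positive feasible weights $\mathbf w(0)$. In each time slot $t\ge1$, some of the slices switch to their best responses to $\mathbf w(t-1)$, and the others keep their weights. Time is divided into consecutive *rounds*, in each of which every slice updates at least once. The dynamics of [1] are the special case in which the slices take turns in a fixed order.

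For positive vectors with the same index set, let

$$L(\mathbf x,\mathbf y)=\max_i\max\left(\frac{x_i}{y_i},\frac{y_i}{x_i}\right),\qquad \rho(\mathbf x,\mathbf y)=\log L(\mathbf x,\mathbf y)=\max_i|\log x_i-\log y_i| .$$

**Theorem 1.** *Let Assumption 1 hold, and let each slice have its own parameter $\alpha_o\in[1,2]$. Then the game has exactly one Nash equilibrium $\mathbf w^{ne}$, and the best response dynamics converge to it. More precisely, set $\kappa=\min_{o,b}k^o_b$ and $\varepsilon=\min(\kappa^4,\min_uw_u(0))$. At any time $t$ by which $n\ge1$ rounds have been completed,*

$$\rho(\mathbf w(t),\mathbf w^{ne})\le(1-\varepsilon)^n\log(1/\varepsilon).$$

The proof rests on the following inequality.

**Lemma 2.** *Let $\mathbf d$ and $\mathbf d'$ be positive solutions of (1) for the positive opposing loads $\mathbf a$ and $\mathbf a'$, respectively. Let $P=\max_b d'_b/d_b$ and $Q=\max_b d_b/d'_b$. Then $P,Q\ge1$ and*

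$$PQ\le L(\mathbf a,\mathbf a').$$

Note that the lemma bounds the product of $P$ and $Q$, and not merely the larger of the two. The share constraint forces a rise at one base station to be paid for by a fall at another, so neither factor can use up the whole bound. This gives a uniform contraction as long as the bids stay away from zero.

The lemma also keeps the bids away from zero. Loads in $[\varepsilon,1]$ are within a factor of order $1/\sqrt\varepsilon$ of the loads $\sqrt\varepsilon\,\mathbf k^o$, to which the best response is exactly $\mathbf k^o$. The new bids are thus at least of order $\sqrt\varepsilon$, which exceeds $\varepsilon$ when $\varepsilon$ is small. Banach's theorem does the rest. See the Appendix for the details.

## IV. CONCLUSIONS

We have derived the convergence theorem for network slicing games from the first-order conditions and one inequality between best responses. The range $\alpha_o\in[1,2]$ is exactly the range in which $h_o$ has the two properties in (2). The argument requires no coordination of the tenants' updates. Its rate is explicit, but we have not tried to optimize it.

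## REFERENCES

[1] P. Caballero, A. Banchs, G. de Veciana and X. Costa-Pérez, "Network slicing games: Enabling customization in multi-tenant networks," arXiv:1612.08446, 2016; conference version in *Proc. IEEE INFOCOM*, 2017.

[2] P. Caballero, A. Banchs, G. de Veciana and X. Costa-Pérez, "Network slicing games: Enabling customization in multi-tenant mobile networks," *IEEE/ACM Transactions on Networking*, 2019.

[3] A. Ghosh, "Continuous best-response dynamics in concave games," arXiv:2612.39751, 2026.

[4] J. Zheng, G. de Veciana and A. Banchs, "Constrained network slicing games: Achieving service guarantees and network efficiency," in *Proc. WiOpt*, 2020; arXiv:2001.01402.

[5] B. Lemmens and R. Nussbaum, *Nonlinear Perron–Frobenius Theory*. Cambridge University Press, 2012.

[6] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE Journal on Selected Areas in Communications*, vol. 13, no. 7, 1995.

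[7] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice Hall, 1989.

[8] J. Mo and J. Walrand, "Fair end-to-end window-based congestion control," *IEEE/ACM Transactions on Networking*, vol. 8, no. 5, 2000.

## APPENDIX

### Proof of Lemma 1

Write $\alpha=\alpha_o$. The utility is a continuous map from the simplex of feasible $\mathbf w^o$ to $[-\infty,\infty)$, finite exactly at the positive points. Hence a maximizer exists, and every maximizer is positive.

At a maximizer, all partial derivatives equal a common multiplier $\lambda$. Set

$$z_u=\phi_ur_u^{1-\alpha}/w_u=(\beta_u/w_u)^\alpha\, l_{b(u)}^{\alpha-1}.$$

Then, for $u\in\mathcal U^o_b$,

$$\lambda=\frac{\partial U^o}{\partial w_u}=z_u-\frac1{l_b}\sum_{v\in\mathcal U^o_b}w_vz_v .$$

So $z_u$ is constant on $\mathcal U^o_b$. Hence $\beta_u/w_u$ is also constant there, and it must equal $\beta^o_b/d_b$. The last display now reads

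$$\lambda=z_u\left(1-\frac{d_b}{l_b}\right)=\left(\frac{\beta^o_b}{d_b}\right)^{\alpha}l_b^{\alpha-2}\,a_b=\frac{(\beta^o_b)^\alpha}{d_b\,h_o(d_b/a_b)} .$$

Since $k^o_b$ is proportional to $(\beta^o_b)^\alpha$, this gives (1). □

### Proof of Lemma 2

If $\mathbf d=\mathbf d'$, then $P=Q=1$ and we are done. Otherwise $P,Q>1$, since the two vectors have the same sum.

Suppose that $PQ>L:=L(\mathbf a,\mathbf a')$, and let $\nu,\nu'$ be the two constants in (1). Choose $b$ with $d'_b=Pd_b$, and put $x=d_b/a_b$. Then $d'_b/a'_b\ge Px/L>x/Q$, so (2) gives

$$\nu'k^o_b=Pd_b\,h_o(d'_b/a'_b)>Pd_b\,h_o(x/Q)\ge\frac PQ\,d_b\,h_o(x)=\frac PQ\,\nu k^o_b .$$

Thus $Q\nu'>P\nu$. Exchanging the two solutions exchanges $P$ with $Q$ and $\nu$ with $\nu'$. This gives $P\nu>Q\nu'$, a contradiction. □

### Proof of Theorem 1

*Best responses.* By Lemma 1, and by Lemma 2 with $\mathbf a=\mathbf a'$, system (1) has exactly one positive solution $\mathbf R_o(\mathbf a)$. It determines the unique best response. Substituting into (1) shows that

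$$\mathbf R_o(\gamma\mathbf k^o)=\mathbf k^o\qquad\text{for every }\gamma>0. \tag{3}$$

From now on, $\mathbf d=(d^o_b:o\in\mathcal O,\,b\in\mathcal B^o)$ denotes the bids of all slices, and $\mathbf R(\mathbf d)=(\mathbf R_o(\mathbf a^o(\mathbf d)):o\in\mathcal O)$. Through $w_u=(\beta_u/\beta^o_b)d^o_b$, the positive fixed points of $\mathbf R$ correspond one-to-one to the Nash equilibria.

For any $0<\varepsilon\le\kappa^4$, let $\mathcal S_\varepsilon$ be the set of $\mathbf d$ that satisfy the share constraints and have all entries at least $\varepsilon$. This set contains $(\mathbf k^o:o\in\mathcal O)$. It is closed in logarithmic coordinates, and hence complete under $\rho$.

*Invariance.* Let $\mathbf d\in\mathcal S_\varepsilon$. By Assumption 1, and since the shares sum to one, $\varepsilon\le a^o_b\le1$. As $\kappa\le k^o_b\le1$, we get $L(\mathbf a^o,\sqrt\varepsilon\,\mathbf k^o)\le1/(\kappa\sqrt\varepsilon)$. By (3) and Lemma 2,

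$$\mathbf R_o(\mathbf a^o)_b\ge\kappa\sqrt\varepsilon\,k^o_b\ge\kappa^2\sqrt\varepsilon\ge\varepsilon .$$

So an update by any set of slices keeps the bids in $\mathcal S_\varepsilon$.

*Contraction.* Let $\mathbf d,\mathbf d'\in\mathcal S_\varepsilon$, and let $\mathbf y,\mathbf y'$ be the best response bids of slice $o$ against them. Put $P=\max_by'_b/y_b$ and $Q=\max_by_b/y'_b$. Opposing loads are sums of bids, so Lemma 2 gives

$$PQ\le L(\mathbf a^o(\mathbf d),\mathbf a^o(\mathbf d'))\le L(\mathbf d,\mathbf d').$$

Choose $b$ with $y'_b=Py_b$, and let $p=y_b/s_o$. By invariance, $p\in[\varepsilon,1]$. The share constraint for $\mathbf y'$ and the weighted AM–GM inequality give

$$1\ge pP+(1-p)/Q\ge P^pQ^{p-1}.$$

Hence $P\le(PQ)^{1-p}\le L(\mathbf d,\mathbf d')^{1-\varepsilon}$. By symmetry, the same bound holds for $Q$. Taking logarithms and maximizing over the slices,

$$\rho(\mathbf R(\mathbf d),\mathbf R(\mathbf d'))\le(1-\varepsilon)\,\rho(\mathbf d,\mathbf d'). \tag{4}$$

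*Convergence.* By Banach's theorem, a contraction of a nonempty complete metric space has exactly one fixed point. So $\mathbf R$ has exactly one fixed point $\mathbf d^{ne}$ in $\mathcal S_\varepsilon$. Any two positive fixed points lie in a common $\mathcal S_\varepsilon$, so the game has exactly one Nash equilibrium.

Now take $\varepsilon$ as in the theorem, so that $\mathbf d(t)\in\mathcal S_\varepsilon$ for all $t$. Suppose that $\rho(\mathbf d(t),\mathbf d^{ne})\le D$ at the start of a round. By (4) and induction on the time slots, this remains true afterwards, and each update puts the updating slice's bids within distance $(1-\varepsilon)D$ of their equilibrium values. From the end of the round onwards, the bound $(1-\varepsilon)D$ therefore holds for all slices.

Initially we may take $D=\log(1/\varepsilon)$, since all bids lie in $[\varepsilon,1]$. Finally, once slice $o$ has updated, Lemma 1 gives $w_u(t)/w^{ne}_u=d^o_b(t)/(\mathbf d^{ne})^o_b$ for $u\in\mathcal U^o_b$. The stated bound follows. □

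### Users of zero priority

The model in [1] also allows $\phi_u=0$. Such users contribute no term to the utility, and we do not count them as active in Assumption 1. As in Lemma 1, a best response exists and gives positive weight to every user of positive priority. It gives no weight to the others: removing their weight and scaling up the remaining weights to sum to $s_o$ would strictly raise every rate that enters $U^o$. Users of zero priority thus drop out during the first round, and Theorem 1 applies from then on.
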